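\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,cite,url}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\setsep{:\;}
\def\er{\mathbb{R}}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\acc{\operatorname{acc}}
\def\MA{\mathrm{MA}}
\def\bu{\mathbf u}
\def\bx{\mathbf x}

\title{Martin's axiom and $L$-spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Martin's axiom together with the negation of the continuum hypothesis is consistent with the existence of a compact space $K$ such that $C_p(K)$ contains an $L$-space. This answers a question of E.~Reznichenko. The space $K$ is first countable at all points but one, and the $L$-space is hereditarily Lindel\"of even in the weak topology of $C(K)$. The construction needs only a base of the club filter on $\omega_1$ which is a Kurepa family.

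In the opposite direction, we prove that under the P-ideal dichotomy and $\mathfrak p>\omega_1$ there is no $L$-space in $C_p(X)$ for any Lindel\"of $\Sigma$-space $X$. This was known under the Proper Forcing Axiom.
\end{abstract}
\maketitle

Let $K$ be a compact space and let $C_p(K)$ be the space of continuous real functions on $K$ with the topology of pointwise convergence. A subspace $Y\subset C_p(K)$ is separable if and only if it has a countable network, see \cite[Section II.6]{arh}. The simplest obstruction to this is an uncountable discrete subspace of $Y$, and it is natural to ask whether there is any other. Equivalently, one asks whether the following holds:
\begin{equation*}\label{eq:noL}\tag{$*$}
\text{For no compact space $K$ does $C_p(K)$ contain an $L$-space.}
\end{equation*}
Here an \emph{$L$-space} is a regular space which is hereditarily Lindel\"of but not hereditarily separable.

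The statement \eqref{eq:noL} fails under the continuum hypothesis (CH) by an example of K.~Kunen, see \cite{neg}, and more generally under $\mathfrak b=\omega_1$, see \cite[Chapter 2]{to89} and \cite{rez}. Martin's axiom for $\omega_1$ dense sets, $\MA(\omega_1)$, rules out these examples, since it implies that some finite power of every $L$-space fails to be hereditarily Lindel\"of \cite{ku77}. It does not rule out $L$-spaces in general. This was proved by U.~Abraham and S.~Todor\v{c}evi\'c \cite{abTo}, and later J.~T.~Moore \cite{moore} constructed an $L$-space in ZFC. Function spaces, however, behave differently, as the next theorem of E.~Reznichenko shows. Recall that a \emph{Lindel\"of $\Sigma$-space} is a continuous image of a perfect preimage of a separable metrizable space; in particular, every compact space is one.

\begin{thm}[{\cite{rez}}]\label{t:known}
Let $X$ be a Lindel\"of $\Sigma$-space. Assume that either
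\begin{enumerate}[\upshape (i)]
\item $\MA(\omega_1)$ holds and $X$ has countable tightness, or
\item the Proper Forcing Axiom {\upshape(PFA)} holds.
\end{enumerate}
Then every subspace of $C_p(X)$ without uncountable discrete subspaces has a countable network.
\end{thm}

For compact spaces, part (i) goes back to O.~Okunev and E.~Reznichenko \cite{okRez}. The question whether $\MA(\omega_1)$ alone implies \eqref{eq:noL} is posed in \cite[Section 9]{rez}. We show that it does not. Our construction uses the following kind of family.

\begin{definition}\label{d:base}
A family $\E$ of closed unbounded subsets (\emph{clubs}) of $\omega_1$ is a \emph{Kurepa base} if
\begin{enumerate}[\upshape (i)]
\item every club of $\omega_1$ contains a member of $\E$, and
\item the set $\{E\cap\delta\setsep E\in\E\}$ is countable for every $\delta<\omega_1$.
\end{enumerate}
\end{definition}

\noindent The main result of the paper reads as follows.

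\begin{thm}\label{t:main}
Assume that there is a Kurepa base. Then there are a zero-dimensional compact space $K$ of weight $\omega_1$ and an uncountable set $Y$ of continuous $\{0,1\}$-valued functions on $K$ such that
\begin{enumerate}[\upshape (i)]
\item every separable subspace of $K$ is metrizable, and all points of $K$ but one have a metrizable neighborhood;
\item $Y$ is hereditarily Lindel\"of and nonseparable, both in the topology of pointwise convergence and in the weak topology of the Banach space $C(K)$.
\end{enumerate}
\end{thm}

A Kurepa base exists in every ccc forcing extension of the constructible universe, see Fact~\ref{f:base}. Hence we obtain the announced answer.

\begin{corollary}\label{c:MA}
If {\upshape ZFC} is consistent, then so is {\upshape ZFC} $+$ $\MA$ $+$ $\neg${\upshape CH} $+$ ``there is a compact space $K$ such that $C_p(K)$ contains an $L$-space''. In particular, $\MA(\omega_1)$ does not imply \eqref{eq:noL}.
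\end{corollary}

Thus, if PFA is consistent, \eqref{eq:noL} is independent of ZFC $+$ $\MA$ $+$ $\neg$CH. Moreover, the assumption of countable tightness in Theorem~\ref{t:known}(i) cannot be dropped even at a single point.

Let us describe the idea of the proof. The space $K$ is the one-point compactification of a perfect preimage of $\omega_1$. Suppose that $Y$ had an uncountable discrete subspace. The pressing down lemma then localizes the witnesses of discreteness to pairwise disjoint intervals of $\omega_1$, each carrying one function from $Y$. We reach a contradiction in two steps.
\begin{itemize}
\item[1.] {\it (gluing)} Uncountably many of these functions, restricted to their intervals, are pieces of a single continuous function $f$. The Kurepa base allows us to provide enough such functions $f$ in advance while keeping the initial parts of $K$ metrizable.
\item[2.] {\it (majority)} For every $R\in\omega$ we find $R$ members of the discrete set and one of the intervals such that, at every point over this interval, at most one of the $R$ functions differs from $f$. If $R$ is large, one of them lies in a neighborhood it was supposed to avoid.
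\end{itemize}
Building a perfect preimage of $\omega_1$ level by level with the help of a guessing principle is a well-known technique, as is the use of ground model clubs to make a construction survive ccc forcing; we refer to \cite{fre} for background on such spaces. The ``degrees'' which drive the second step are finite-to-one functions on countable ordinals, and we use them much as Todor\v{c}evi\'c's function $\rho_1$ is used in \cite{to07}.

Our second result identifies a consequence of PFA which suffices for the positive answer, namely the P-ideal dichotomy (PID) together with $\mathfrak p>\omega_1$. Both are recalled in Section~\ref{section:PID}.

\begin{thm}\label{t:PID}
Assume {\upshape PID} and $\mathfrak p>\omega_1$. If $X$ is a Lindel\"of $\Sigma$-space, then every subspace of $C_p(X)$ without uncountable discrete subspaces has a countable network.
\end{thm}

The square of our $L$-space contains an uncountable discrete subspace, see Remark~\ref{r:square}. We do not know whether this can be avoided.

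\begin{question}
Is $\MA(\omega_1)$ consistent with the existence of a compact space $K$ and a set $Y\subset C_p(K)$ such that $Y^2$ is an $L$-space?
\end{question}

We close the introduction with our notation. All spaces are Tychonoff, finite sets are discrete, and $2=\{0,1\}$. For a set $A$ of ordinals, $\acc A$ is the set of all $\delta\in A$ with $\delta=\sup(A\cap\delta)>0$. If $e\in A$ and $A$ is clear from the context, $e^+$ is the next element of $A$. A \emph{basic interval} is a set of ordinals of the form $(\lambda,\alpha]$, where $-1\leq\lambda<\alpha<\omega_1$; thus $[0,\alpha]=(-1,\alpha]$ is a basic interval. The dual of $C(K)$ is identified with the space of signed Radon measures on $K$. For set theory we follow \cite{k}.

\section{Construction of a perfect preimage of $\omega_1$}\label{section:construction}

This section is devoted to the locally compact space $T$ whose one-point compactification will be $K$. Everything we need to know about it later is collected in Proposition~\ref{p:space}. We begin with the fibers of $T$.

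For $m\in\omega$ put $S_m:=\{0,1,\ldots,m+1\}$, and consider the compact metrizable space
\[
\Pi:=\prod_{m\in\omega}(2\times S_m).
\]
Its points are written as $(u_0,x_0,u_1,x_1,\ldots)$, where $u_m\in 2$ and $x_m\in S_m$. The \emph{coordinates preceding $x_m$} are $u_0,x_0,\ldots,u_{m-1},x_{m-1},u_m$.

\begin{definition}
A function $\varphi:\Pi\to 2$ has \emph{degree $m$} if
\begin{enumerate}[\upshape (i)]
\item $\varphi$ depends only on $x_m$ and the coordinates preceding $x_m$, and
\item for every choice of the coordinates preceding $x_m$, the function $\varphi$ takes both values as $x_m$ runs through $S_m$.
\end{enumerate}
In this case we also write $\varphi(u_0,x_0,\ldots,u_m,x_m)$ for its value. We denote by $\Phi$ the set of all functions which have a degree.
\end{definition}

The set $\Phi$ is countable, and the degree of each of its members is unique. Put $T:=\omega_1\times\Pi$ and $T_J:=J\times\Pi$ for $J\subset\omega_1$. If $f$ is a function on $T_J$ and $\alpha\in J$, let $f^\alpha:=f(\alpha,\cdot)$. If $f^\alpha\in\Phi$, we denote its degree by $\deg(f,\alpha)$. Any assertion about $\deg(f,\alpha)$ includes the assertion that $f^\alpha\in\Phi$.

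\begin{proposition}\label{p:space}
Let $\E$ be a Kurepa base. Then there are a topology on $T$ and, for every $\alpha<\omega_1$, an enumeration $(c_{\alpha,n})_{n\in\omega}$ of all continuous functions $T_{[0,\alpha]}\to 2$ such that the following holds.
\begin{enumerate}[\upshape (T1)]
\item For every $\alpha<\omega_1$, the subspace $T_{[0,\alpha]}$ is open, compact, metrizable and zero-dimensional, and the subspace $T_{\{\alpha\}}$ carries the topology of $\Pi$.
\item Let $\delta<\omega_1$ be a limit ordinal, let $f:T_{[0,\delta]}\to 2$ be continuous with $f^\delta\in\Phi$, and let $d\in\omega$. Then there is $\lambda<\delta$ such that $\deg(f,\alpha)\geq d$ whenever $\lambda<\alpha<\delta$.
\item Let $E,D\in\E$, $\delta\in\acc E\cap\acc D$ and $n\in\omega$. Let $f_1,\ldots,f_R:T_{[0,\delta]}\to 2$ be continuous functions such that the numbers $\deg(f_r,\delta)$ are pairwise distinct. Then there are $\varepsilon<\varepsilon'$ in $D\cap\delta$ such that, for every $e\in E$ with $\varepsilon\leq e<e^+\leq\varepsilon'$ and every $t\in T_{(e,e^+]}$,
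\[
f_r(t)\neq c_{e^+,n}(t)\quad\text{for at most one } r\in\{1,\ldots,R\}.
\]
Here $e^+$ is the next element of $E$.
\end{enumerate}
\end{proposition}

Condition (T1) implies that $T_J$ is compact and open for every basic interval $J$. Consequently, by compactness, every open set containing $T_{\{\alpha\}}$ contains $T_{(\lambda,\alpha]}$ for some $\lambda<\alpha$.

The topology will be defined by recursion. At limit stages we need continuous functions which have large degree at all levels of a given interval simultaneously. These are supplied by the next lemma.

\begin{lemma}\label{l:fresh}
Let $\gamma<\omega_1$, and let $T_{[0,\gamma]}$ carry a topology satisfying {\upshape(T1)} and {\upshape(T2)} for all $\alpha,\delta\leq\gamma$. Let $J\subset[0,\gamma]$ be a basic interval, let $H$ and $S$ be nonempty finite sets, let $h:T_J\to H$ be continuous, and let $d\in\omega$. Then there is a continuous function $g:T_J\to S$ with the following property: if $\psi:H\times S\to 2$ and $\psi(v,\cdot)$ takes both values for every $v\in H$, then
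\[
\deg\big(\psi(h,g),\alpha\big)\geq d\qquad\text{for every }\alpha\in J.
\]
\end{lemma}
\begin{proof}
Let $\Psi$ be the finite set of all functions $\psi$ as in the statement. Fix $\alpha\in J$. The function $h^\alpha$ depends on finitely many coordinates. So we may pick $m\geq d$ such that $h^\alpha$ depends only on the coordinates preceding $x_m$ and there is a surjection $\sigma:S_m\to S$. Since $T_J$ is compact and zero-dimensional, the function $\sigma(x_m)$ on its closed subset $T_{\{\alpha\}}$ extends to a continuous function $g_\alpha:T_J\to S$. For every $\psi\in\Psi$ we have $\deg(\psi(h,g_\alpha),\alpha)=m\geq d$.

It follows that there is a basic interval $J_\alpha=(\lambda_\alpha,\alpha]\subset J$ such that
\[
\deg\big(\psi(h,g_\alpha),\beta\big)\geq d\qquad\text{for all }\beta\in J_\alpha\text{ and }\psi\in\Psi.
\]
Indeed, if $\alpha$ is not a limit ordinal, take $J_\alpha:=\{\alpha\}$. Otherwise apply (T2) to the finitely many functions $\psi(h,g_\alpha)$, extended by zero below $J$.

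The sequence $\alpha_0:=\max J$, $\alpha_{k+1}:=\lambda_{\alpha_k}$ is decreasing, so it leaves $J$ after finitely many steps. Hence finitely many intervals $J_{\alpha_k}$ form a partition of $J$. Let $g$ be equal to $g_{\alpha_k}$ on $T_{J_{\alpha_k}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:space}]
By recursion on $\delta<\omega_1$ we define a topology on $T_{[0,\delta]}$ in which the spaces $T_{[0,\alpha]}$, $\alpha<\delta$, are open subspaces, and which satisfies (T1)--(T3) up to $\delta$. In the end, a subset of $T$ is declared open if its intersection with every $T_{[0,\delta]}$ is open. A compact metrizable space has only countably many clopen sets, so the enumeration $(c_{\delta,n})_{n\in\omega}$ can be chosen as soon as $T_{[0,\delta]}$ is topologized.

For a limit ordinal $\delta$, consider the countable (possibly empty) family
\[
\E_\delta:=\{E\cap\delta\setsep E\in\E,\ \delta\in\acc E\}.
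\]
Every $A\in\E_\delta$ is closed and unbounded in $\delta$, and $A\cap\varepsilon\in\E_\varepsilon$ for $\varepsilon\in\acc A$. At stage $\delta$ we also define, for all $A\in\E_\delta$ and $n\in\omega$, a continuous function $f_{A,n}:T_{[0,\delta]}\to 2$ such that
\begin{itemize}
\item[(a)] $f_{A,n}=c_{e^+,n}$ on $T_{(e,e^+]}$ for every $e\in A$;
\item[(b)] $f_{A,n}$ extends $f_{A\cap\varepsilon,n}$ for every $\varepsilon\in\acc A$.
\end{itemize}

If $\delta$ is not a limit ordinal, let $T_{[0,\delta]}$ be the topological sum of $T_{[0,\delta)}$ and of the copy $T_{\{\delta\}}$ of $\Pi$. From now on, let $\delta$ be a limit ordinal. The set $T_{[0,\delta)}$ is already topologized as the union of its open subspaces $T_{[0,\alpha]}$. We shall define a continuous map
\[
\pi=(\bu_0,\bx_0,\bu_1,\bx_1,\ldots):T_{[0,\delta)}\to\Pi
\]
and attach the fiber $T_{\{\delta\}}$ along it.

\smallskip
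\noindent\emph{Step 1: the functions $\bu_k$.}
Given $A\in\E_\delta$ and $n\in\omega$, we first define $f_{A,n}$ on $T_{[0,\delta)}$. If $\acc A$ is unbounded in $\delta$, we take the union of the functions $f_{A\cap\varepsilon,n}$, $\varepsilon\in\acc A$; they extend one another by (b). If $\acc A$ is nonempty and bounded in $\delta$, put $\varepsilon:=\max\acc A$ and use $f_{A\cap\varepsilon,n}$ on $T_{[0,\varepsilon]}$. If $\acc A=\emptyset$, put $\varepsilon:=\min A$ and use the zero function on $T_{[0,\varepsilon]}$. In the last two cases, $T_{(\varepsilon,\delta)}$ is the disjoint union of the open sets $T_{(e,e^+]}$, $\varepsilon\leq e\in A$, and on these we use the formula in (a).

In all cases we get a continuous function on $T_{[0,\delta)}$ satisfying (a) and (b). There are countably many pairs $(A,n)$. Hence we may choose continuous functions $\bu_k:T_{[0,\delta)}\to 2$, $k\in\omega$, and numbers $k(A,n)\in\omega$ with
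\[
f_{A,n}=\bu_{k(A,n)}\text{ on }T_{[0,\delta)},\qquad A\in\E_\delta,\ n\in\omega.
\]

\smallskip
\noindent\emph{Step 2: the functions $\bx_m$.}
Since $\E_\delta$ is countable, there is a sequence $-1=\delta_0<\delta_1<\cdots$ with supremum $\delta$ such that every $A\in\E_\delta$ has at least two points in $I_i:=(\delta_i,\delta_{i+1}]$ for all but finitely many $i$.

A \emph{task} is a pair $(k,F)$, where $k\in\omega$ and $F$ is a finite subset of $\Phi$ whose members have pairwise distinct degrees. There are countably many tasks. Choose a sequence $(k_i,F_i)_{i\in\omega}$ of tasks in which every task occurs infinitely often, in such a way that $k_i\leq i$ and all members of $F_i$ have degree at most $i$.

Fix $i\in\omega$ and put
\[
H:=2^{i+1},\qquad h_i:=(\bu_0,\ldots,\bu_i)|_{T_{I_i}},\qquad S:=\{(j,a)\setsep j\leq i,\ a\in S_j\}.
\]
Let $g_i:T_{I_i}\to S$ be given by Lemma~\ref{l:fresh} for these data, with $J=I_i$ and $d=i$. For $v=(v_0,\ldots,v_i)\in H$ and $s\in S$, define $\xi_m=\xi_m(v,s)\in S_m$ by recursion on $m\leq i$ as follows.
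\begin{itemize}
\item[(R1)] If $s=(m,a)$ for some $a$, then $\xi_m:=a$.
\item[(R2)] If (R1) does not apply and $F_i$ has a member $\varphi$ of degree $m$, then $\xi_m$ is the least $a\in S_m$ such that
\[
\varphi(v_0,\xi_0,\ldots,v_{m-1},\xi_{m-1},v_m,a)=v_{k_i}.
\]
Such an $a$ exists by the definition of degree.
\item[(R3)] In the remaining case, $\xi_m:=0$.
\end{itemize}
For $t\in T_{I_i}$ put $\bx_m(t):=\xi_m(h_i(t),g_i(t))$ if $m\leq i$, and $\bx_m(t):=0$ if $m>i$. The sets $T_{I_i}$ form an open partition of $T_{[0,\delta)}$, so every $\bx_m$ is continuous, and hence so is $\pi$.

\smallskip
\noindent\emph{Step 3: the topology.}
Let $Z=T_{[0,\delta)}\cup\{\star\}$ be the one-point compactification of $T_{[0,\delta)}$. It is metrizable and zero-dimensional. Identify $t\in T_{[0,\delta)}$ with $(t,\pi(t))\in Z\times\Pi$, and $(\delta,z)\in T_{\{\delta\}}$ with $(\star,z)$. In this way $T_{[0,\delta]}$ becomes a closed subset of $Z\times\Pi$, and we give it the subspace topology. Then $T_{[0,\delta)}$ is an open subspace with its original topology, and (T1) holds.

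The formula $\pi(\delta,z):=z$ extends $\pi$ continuously to $T_{[0,\delta]}$. In particular, it extends every $\bu_k$, and we let $f_{A,n}$ be the resulting extension of $\bu_{k(A,n)}$.

If $f:T_{[0,\delta]}\to 2$ is continuous, the set on which $f$ agrees with $f^\delta\circ\pi$ is open and contains $T_{\{\delta\}}$. Therefore
\begin{equation}\label{eq:germ}
f=f^\delta\circ\pi\text{ on }T_{I_i}\quad\text{for all but finitely many }i.
\end{equation}

\smallskip
\noindent\emph{Step 4: verification of {\upshape(T2)}.}
Let $\varphi\in\Phi$ have degree $m$ and let $i\geq m$. In the notation of Step~2, on $T_{I_i}$ we have $\varphi\circ\pi=\psi(h_i,g_i)$, where
\[
\psi(v,s):=\varphi\big(v_0,\xi_0(v,s),\ldots,v_m,\xi_m(v,s)\big).
\]
Fix $v\in H$ and let $s=(m,a)$, with $a$ running through $S_m$. Then $\xi_0,\ldots,\xi_{m-1}$ are given by (R2) and (R3), so they do not depend on $a$, while $\xi_m=a$. As $\varphi$ has degree $m$, the function $\psi(v,\cdot)$ takes both values. By the choice of $g_i$, we get $\deg(\varphi\circ\pi,\alpha)\geq i$ for every $\alpha\in I_i$. Together with \eqref{eq:germ}, this proves (T2).

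\smallskip
\noindent\emph{Step 5: verification of {\upshape(T3)}.}
Let $E$, $D$, $n$ and $f_1,\ldots,f_R$ be as in (T3). Put $A:=E\cap\delta$, $k:=k(A,n)$ and $F:=\{f_1^\delta,\ldots,f_R^\delta\}$. Then $(k,F)$ is a task. Choose $i$ with $(k_i,F_i)=(k,F)$ so large that $I_i$ contains two points $\varepsilon<\varepsilon'$ of $D$ and $f_r=f_r^\delta\circ\pi$ on $T_{I_i}$ for every $r$.

Let $e\in E$ satisfy $\varepsilon\leq e<e^+\leq\varepsilon'$, and let $t\in T_{(e,e^+]}$. Then $t\in T_{I_i}$; write $g_i(t)=(j,a)$. If $\deg(f_r,\delta)\neq j$, then (R2) was used for $m=\deg(f_r,\delta)$, and so
\[
f_r(t)=f_r^\delta(\pi(t))=\bu_k(t)=f_{A,n}(t)\stackrel{\text{(a)}}{=}c_{e^+,n}(t).
\]
At most one $r$ satisfies $\deg(f_r,\delta)=j$. Hence (T3) holds and the recursion is complete.
\end{proof}

\section{An $L$-space of continuous functions}\label{section:Lspace}

Here we deduce Theorem~\ref{t:main} and Corollary~\ref{c:MA} from Proposition~\ref{p:space}. Fix a Kurepa base $\E$ and the corresponding space $T$. By (T1), $T$ is locally compact and Hausdorff. Let $K=T\cup\{\infty\}$ be its one-point compactification.

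For $\beta<\omega_1$, apply Lemma~\ref{l:fresh} with $J=[0,\beta]$, a constant function $h$, $S=2$, $d=0$ and $\psi(v,s)=s$, and extend the resulting function by zero. We obtain a continuous function $y_\beta:K\to 2$ such that
\begin{equation}\label{eq:y}
y_\beta^\alpha\in\Phi\text{ for every }\alpha\leq\beta,\qquad y_\beta=0\text{ on }K\setminus T_{[0,\beta]}.
\end{equation}
Put $Y:=\{y_\beta\setsep\beta<\omega_1\}$. In order to use (T3), we need many functions with distinct degrees at one level.

\begin{lemma}\label{l:degrees}
Let $B\subset\omega_1$ be uncountable. Then the set $\{\deg(y_\beta,\delta)\setsep\beta\in B,\ \beta\geq\delta\}$ is infinite for all but countably many $\delta<\omega_1$.
\end{lemma}
\begin{proof}
Otherwise there are $d\in\omega$ and countable ordinals $\alpha_0<\alpha_1<\cdots$ such that $\deg(y_\beta,\alpha_k)<d$ whenever $k\in\omega$ and $\alpha_k\leq\beta\in B$. Put $\delta:=\sup_k\alpha_k$ and pick $\beta\in B$ with $\beta\geq\delta$. Then $y_\beta^\delta\in\Phi$ by \eqref{eq:y}, and the restriction of $y_\beta$ to $T_{[0,\delta]}$ violates (T2).
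\end{proof}

\begin{proposition}\label{p:spread}
No uncountable subset of $Y$ is discrete in the weak topology of $C(K)$.
\end{proposition}
\begin{proof}
The functions $y_\beta$ are pairwise distinct by \eqref{eq:y}. Suppose that $\{y_\beta\setsep\beta\in B\}$ is weakly discrete for some uncountable $B\subset\omega_1$. Given $\beta\in B$, there are $\nu_1,\ldots,\nu_l\in C(K)^*$ such that $\max_j|\nu_j(y_{\beta'}-y_\beta)|\geq 1$ for all $\beta'\in B\setminus\{\beta\}$. Hence the finite positive Radon measure $\mu_\beta:=\sum_j|\nu_j|$ satisfies
\begin{equation}\label{eq:mu}
\mu_\beta\big(\{t\in T\setsep y_{\beta'}(t)\neq y_\beta(t)\}\big)\geq 1,\qquad\beta'\in B\setminus\{\beta\}.
\end{equation}
Every compact subset of $T$ lies in some $T_{[0,\gamma]}$. So, by inner regularity, there is a countable ordinal $\gamma_\beta\geq\beta$ with $\mu_\beta(T\setminus T_{[0,\gamma_\beta]})=0$.

First we localize \eqref{eq:mu} to intervals. For every limit ordinal $\eta<\omega_1$, pick $\beta(\eta)\in B$ with $\beta(\eta)\geq\eta$. By countable additivity, there is an ordinal $\lambda(\eta)<\eta$ such that $\mu_{\beta(\eta)}(T_{(\lambda(\eta),\eta)})<\frac12$. By the pressing down lemma, $\lambda(\eta)$ has the same value $\lambda$ for uncountably many $\eta$. There are only countably many continuous functions $T_{[0,\lambda]}\to 2$. Thus we find an uncountable set $\Sigma$ of limit ordinals and $N\in\omega$ such that, for $\eta\in\Sigma$, we have $\lambda(\eta)=\lambda$ and $\mu_{\beta(\eta)}(K)\leq N$, and the restriction of $y_{\beta(\eta)}$ to $T_{[0,\lambda]}$ does not depend on $\eta$.

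Put $J_\eta:=[\eta,\gamma_{\beta(\eta)}]$ and note that $\beta(\eta)\in J_\eta$. From \eqref{eq:mu} we get
\begin{equation}\label{eq:local}
\mu_{\beta(\eta)}\big(\{t\in T_{J_\eta}\setsep y_{\beta(\eta')}(t)\neq y_{\beta(\eta)}(t)\}\big)>\tfrac12\qquad\text{if }\eta,\eta'\in\Sigma\text{ and }\beta(\eta')\neq\beta(\eta).
\end{equation}

Next we choose two clubs. The ordinals $\zeta<\omega_1$ such that for every $\alpha<\zeta$ there is $\eta\in\Sigma$ with $J_\eta\subset(\alpha,\zeta)$ form a club. Let $E\in\E$ be contained in it. For $e\in E$, pick $\eta_e\in\Sigma$ with $J_{\eta_e}\subset(e,e^+)$, and put $\beta_e:=\beta(\eta_e)$. Then $e<\beta_e<e^+$, so the ordinals $\beta_e$ are pairwise distinct. There are $n\in\omega$ and an uncountable set $E'\subset E$ such that
\begin{equation}\label{eq:code}
y_{\beta_e}=c_{e^+,n}\text{ on }T_{[0,e^+]},\qquad e\in E'.
\end{equation}
In the same way as we found $E$, we find $D\in\E$ such that for all $\varepsilon<\varepsilon'$ in $D$ there is $e\in E'$ with $\varepsilon\leq e<e^+\leq\varepsilon'$. (Throughout, $e^+$ refers to $E$.)

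Put $R:=2N+1$. By Lemma~\ref{l:degrees}, applied to $\{\beta_e\setsep e\in E'\}$, there are $\delta\in\acc E\cap\acc D$ and $e_1,\ldots,e_R\in E'$ such that $\beta_{e_r}\geq\delta$ for all $r$ and the numbers $\deg(y_{\beta_{e_r}},\delta)$ are pairwise distinct. Let $\varepsilon<\varepsilon'$ be the points of $D\cap\delta$ given by (T3) for the restrictions of these $R$ functions. Pick $e\in E'$ with $\varepsilon\leq e<e^+\leq\varepsilon'$. By (T3) and \eqref{eq:code}, the sets
\[
G_r:=\{t\in T_{J_{\eta_e}}\setsep y_{\beta_{e_r}}(t)\neq y_{\beta_e}(t)\},\qquad r=1,\ldots,R,
\]
are pairwise disjoint. On the other hand, $\beta_e<\delta\leq\beta_{e_r}$, so $\mu_{\beta_e}(G_r)>\frac12$ for every $r$ by \eqref{eq:local}. Therefore $\mu_{\beta_e}(K)>R/2>N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The clopen subsets of the spaces $T_{[0,\alpha]}$ and their complements in $K$ form a base of $K$ of cardinality $\omega_1$, and $K$ is not first countable at $\infty$. So $K$ is zero-dimensional of weight $\omega_1$. Every separable subspace of $K$ lies in one of the metrizable compact sets $T_{[0,\alpha]}\cup\{\infty\}$, and every point of $T$ has a neighborhood of the form $T_{[0,\alpha]}$. This proves (i).

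Equip $Y$ with either of the two topologies in (ii). By Proposition~\ref{p:spread}, it has no uncountable discrete subspace. By \eqref{eq:y}, for each $\beta$ there is $t_\beta\in T_{\{\beta\}}$ with $y_\beta(t_\beta)=1$, and $U_\beta:=\{y\in Y\setsep y(t_\beta)=1\}$ is a neighborhood of $y_\beta$ containing no $y_\alpha$ with $\alpha<\beta$. Hence $Y$ is not separable.

If $Y$ were not hereditarily Lindel\"of, there would be points $y_{\beta_\xi}$ with neighborhoods $V_\xi$, $\xi<\omega_1$, such that $y_{\beta_\zeta}\notin V_\xi$ whenever $\xi<\zeta$. Passing to an uncountable subsequence, we may assume that $(\beta_\xi)$ is increasing. Then the sets $U_{\beta_\xi}\cap V_\xi$ show that $\{y_{\beta_\xi}\setsep\xi<\omega_1\}$ is discrete, which is impossible.
\end{proof}

It remains to see that a Kurepa base can coexist with Martin's axiom. Jensen's principle $\diamondsuit^+$ says that there are countable families $\A_\delta$ of subsets of $\delta$, $\delta<\omega_1$, such that for every $A\subset\omega_1$ there is a club $C$ with $A\cap\delta\in\A_\delta$ and $C\cap\delta\in\A_\delta$ for all $\delta\in C$. The following is a variant of the classical derivation of a Kurepa family from $\diamondsuit^+$, see \cite[Chapter II, \S7]{k}.

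\begin{fact}\label{f:base}
If $\diamondsuit^+$ holds, there is a Kurepa base. Every Kurepa base remains a Kurepa base in every ccc forcing extension.
\end{fact}
\begin{proof}
Let $\E$ consist of all clubs $E$ such that $E\cap\delta\in\{a\cap b\setsep a,b\in\A_\delta\}$ for every $\delta\in E$. If $A$ is a club and $C$ is given for it by $\diamondsuit^+$, then $A\cap C\in\E$. Further, let $E\in\E$ and $\delta<\omega_1$ be such that $E\cap\delta\neq\emptyset$. Then $\varepsilon:=\sup(E\cap\delta)\leq\delta$ belongs to $E$, and $E\cap\delta$ is either $E\cap\varepsilon$ or $(E\cap\varepsilon)\cup\{\varepsilon\}$. For a fixed $\delta$ this leaves countably many possibilities. So $\E$ is a Kurepa base.

A ccc forcing preserves $\omega_1$, and every club of $\omega_1$ in the extension contains a club from the ground model, see \cite[Chapter VII, Exercise H1]{k}. Hence both conditions of Definition~\ref{d:base} are preserved.
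\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:MA}]
The constructible universe satisfies $\diamondsuit^+$ and the generalized continuum hypothesis, see \cite[Chapter VI]{k}. By the theorem of Solovay and Tennenbaum \cite{soTe}, it has a ccc extension satisfying $\MA$ $+$ $\neg$CH. By Fact~\ref{f:base}, this extension contains a Kurepa base, and we apply Theorem~\ref{t:main} there.
\end{proof}

\begin{remark}\label{r:square}
The space $Y^2$ has an uncountable discrete subspace. Indeed, for every $\alpha<\omega_1$ there are two distinct members of $Y$ which agree on $T_{[0,\alpha]}$. So we may choose pairs $(z_\xi,z'_\xi)\in Y^2$, $\xi<\omega_1$, such that the sets $\{t\in K\setsep z_\xi(t)\neq z'_\xi(t)\}$ are nonempty and pairwise disjoint. These pairs form a discrete set in the topology of pointwise convergence.
\end{remark}

\section{Function spaces under the P-ideal dichotomy}\label{section:PID}

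The aim of this section is to prove Theorem~\ref{t:PID}. We apply the dichotomy to an ideal of null sequences of functionals, an idea used by S.~Todor\v{c}evi\'c in his work on biorthogonal systems \cite{to06}. For the pointwise topology the functionals must be finitely supported, and we take differences of two evaluations.

Let $\I$ be an ideal of countable subsets of a set $P$ which contains all finite subsets of $P$. It is a \emph{P-ideal} if for all $A_0,A_1,\ldots\in\I$ there is $A\in\I$ such that every $A_k\setminus A$ is finite. The \emph{P-ideal dichotomy} states that for every such P-ideal one of the following holds:
\begin{itemize}
\item[(P1)] there is an uncountable $Q\subset P$ all of whose countable subsets belong to $\I$;
\item[(P2)] $P=\bigcup_{n\in\omega}P_n$, where no $P_n$ contains an infinite member of $\I$.
\end{itemize}
It follows from PFA \cite{to00}. The inequality $\mathfrak p>\omega_1$ means that, for every family of at most $\omega_1$ subsets of a countable set whose finite intersections are infinite, some infinite set is almost contained in all of them. It follows from $\MA(\omega_1)$, and it implies $\mathfrak b>\omega_1$, that is, any $\omega_1$ functions $\omega\to\omega$ are eventually dominated by a single one.

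We call a subset of a space \emph{$\omega$-closed} if it contains the closure of each of its countable subsets. Alternative (P2) will be excluded by the next two lemmas, which are proved in ZFC.

\begin{lemma}\label{l:compact}
Let $C$ be a compact space and let $\Delta$ be the diagonal of $C^2$. If $C^2\setminus\Delta=\bigcup_{n\in\omega}P_n$, where every $P_n$ is $\omega$-closed in $C^2$, then $C$ is metrizable.
\end{lemma}
\begin{proof}
It suffices to show that $C$ has countable tightness. Indeed, then $C^2$ has countable tightness by Malykhin's theorem \cite{mal}. So every $P_n$ is closed and $\Delta$ is a $G_\delta$ set, and a compact space with a $G_\delta$ diagonal is metrizable \cite[Exercise 4.2.B]{eng}.

Suppose that $C$ does not have countable tightness. Then there are an $\omega$-closed set $W\subset C$ and a point $z\in\overline W\setminus W$. Let $\F$ be a maximal family of $\omega$-closed subsets of $W$ which has the finite intersection property and contains $W\cap V$ for every closed neighborhood $V$ of $z$. Then $\bigcap\F=\emptyset$.

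Any countably many sets $F_0,F_1,\ldots\in\F$ have a common point, namely a cluster point of a sequence $t_k\in F_0\cap\dots\cap F_k$. By maximality, $\F$ is closed under countable intersections. Consequently, if countably many sets cover a member of $\F$, then one of them meets every member of $\F$. If this set is an $\omega$-closed subset of $W$, it belongs to $\F$, again by maximality.

Let $s\in W$. Some member of $\F$ omits $s$, and so it is covered by the $\omega$-closed sets $P_n(s):=\{t\in W\setsep(s,t)\in P_n\}$, $n\in\omega$. Hence $P_n(s)\in\F$ for some $n$. Thus the sets $W_n:=\{s\in W\setsep P_n(s)\in\F\}$ cover $W$, and we may fix $n$ such that $W_n$ meets every member of $\F$. Choose recursively
\[
s_k\in W_n\cap\bigcap_{j<k}P_n(s_j),\qquad k\in\omega.
\]
If $s$ is a cluster point of this sequence, then $(s,s)$ lies in the closure of the countable set $\{(s_j,s_k)\setsep j<k\}\subset P_n$. So $(s,s)\in P_n$, a contradiction.
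\end{proof}

For $y\in C_p(X)$ and $a=(s,t)\in X^2$ we write $\widehat y(a):=|y(s)-y(t)|$. For $Z\subset C_p(X)$ we consider the closed set
\[
N(Z):=\{a\in X^2\setsep\widehat y(a)=0\text{ for every }y\in Z\}.
\]
We use the following facts from \cite[Theorem I.1.3 and Section II.6]{arh}. If a space $X$ has a countable network, so does $C_p(X)$. A Lindel\"of $\Sigma$-space which admits a continuous injection into a second countable space has a countable network. If $X$ is a Lindel\"of $\Sigma$-space, every separable subspace of $C_p(X)$ has a countable network.

\begin{lemma}\label{l:sigma}
Let $p:X\to M$ be a perfect map onto a separable metrizable space, and let $Y=\{y_\alpha\setsep\alpha<\omega_1\}$ be a nonseparable subspace of $C_p(X)$. Then $X^2\setminus N(Y)$ is not a countable union of $\omega$-closed subsets of $X^2$.
\end{lemma}
\begin{proof}
Suppose that $X^2\setminus N(Y)=\bigcup_nP_n$ with every $P_n$ $\omega$-closed. Let $q:X\to\er^Y$ be the evaluation map, and put $Y_\alpha:=\{y_\xi\setsep\xi<\alpha\}$.

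For every $\alpha<\omega_1$ there is $a_\alpha\in N(Y_\alpha)\setminus N(Y)$. Otherwise the projection to $\er^{Y_\alpha}$ would be injective on the Lindel\"of $\Sigma$-space $q(X)$. Then $q(X)$ and $C_p(q(X))$ would have countable networks, which is impossible because $Y$ embeds into $C_p(q(X))$.

Fix $n$ such that $A:=\{\alpha\setsep a_\alpha\in P_n\}$ is uncountable. Since $M^2$ is Lindel\"of, there is a point $w=(w_1,w_2)\in M^2$ each of whose neighborhoods contains $(p\times p)(a_\alpha)$ for uncountably many $\alpha\in A$. The set $C:=p^{-1}(\{w_1,w_2\})$ is compact. Given $\alpha<\omega_1$, choose $\alpha_k\in A$ with $\alpha_k\geq\alpha$ and $(p\times p)(a_{\alpha_k})\to w$. The map $p\times p$ is perfect, so the sequence $(a_{\alpha_k})_k$ has a cluster point in $C^2$. This point belongs to $P_n\cap N(Y_\alpha)$.

We have shown that no countable set of coordinates separates the points of the compact set $q(C)\subset\er^Y$. Hence $q(C)$ is not metrizable. However, by the compactness of $C$, the sets $(q\times q)(P_n\cap C^2)$ are $\omega$-closed, and their union is the complement of the diagonal in $q(C)^2$. This contradicts Lemma~\ref{l:compact}.
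\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PID}]
Let $Y\subset C_p(X)$ have no countable network; we find an uncountable discrete subspace of $Y$. The space $Y$ is not separable, so we can choose $y_\alpha\in Y\setminus\overline{\{y_\xi\setsep\xi<\alpha\}}$ for $\alpha<\omega_1$. These points form a nonseparable subspace, and we may assume that $Y=\{y_\alpha\setsep\alpha<\omega_1\}$. If $X$ is a continuous image of $X'$, then $C_p(X)$ embeds into $C_p(X')$. Thus we may also assume that $X$ admits a perfect map onto a separable metrizable space.

Put $P:=X^2\setminus N(Y)$. Let $\I$ be the ideal of all countable $A\subset P$ such that $\{a\in A\setsep\widehat y(a)\geq 1/l\}$ is finite for all $y\in Y$ and all integers $l\geq 1$. This is a P-ideal. Indeed, let $A_k=\{a_{k,j}\setsep j\in\omega\}$, $k\in\omega$, be infinite members of $\I$, enumerated injectively. For each $y$ and $l$ there is $v_{y,l}:\omega\to\omega$ such that $\widehat y(a_{k,j})<1/l$ whenever $j\geq v_{y,l}(k)$. If $v$ eventually dominates all the functions $v_{y,l}$, then $\{a_{k,j}\setsep k\in\omega,\ j\geq v(k)\}$ belongs to $\I$ and almost contains every $A_k$.

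Suppose that (P2) holds, with sets $P_n$. We claim that $\overline A\subset P$ for every countable $A\subset P_n$. If not, pick $b\in\overline A\cap N(Y)$. The sets $\{a\in A\setsep\widehat y(a)<1/l\}$ are traces on $A$ of neighborhoods of $b$, and $b\notin A$, so their finite intersections are infinite. Since $\mathfrak p>\omega_1$, some infinite subset of $A$ is almost contained in all of them. This subset belongs to $\I$, contrary to (P2), and the claim is proved. It follows that $P$ is the union of the $\omega$-closed sets $\bigcup\{\overline A\setsep A\subset P_n\text{ countable}\}$, $n\in\omega$, which contradicts Lemma~\ref{l:sigma}.

Hence (P1) holds, with a set $Q$. Shrinking $Q$, we may assume that $|Q|=\omega_1$ and that there are $l\geq 1$ and functions $z_a\in Y$ with $\widehat{z_a}(a)>1/l$ for all $a\in Q$. By (P1), the set $\{b\in Q\setsep\widehat{z_a}(b)\geq 1/l\}$ is finite for every $a\in Q$. A set mapping with finite values on a set of cardinality $\omega_1$ has an uncountable free set, see \cite[\S44]{ehmr}. So there is an uncountable $Q'\subset Q$ such that $\widehat{z_a}(b)<1/l$ for all distinct $a,b\in Q'$. For $b\in Q'$, the open set $\{y\in Y\setsep\widehat y(b)>1/l\}$ contains $z_b$ and no $z_a$ with $a\in Q'\setminus\{b\}$. Therefore $\{z_a\setsep a\in Q'\}$ is an uncountable discrete subspace of $Y$.
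\end{proof}

\end{document}
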